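\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\mcO}{\mathcal O}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcU}{\mathcal U}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cl}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Elliptic orbital integrals on $\PGL(2,F)$]{Elliptic orbital integrals on $\PGL(2,F)$:\\ a short proof of the spectral decomposition}
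\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kazhdan's spectral decomposition of elliptic orbital integrals on $\PGL(2,F)$, for every non-Archimedean local field $F$. The difference of two orbital integrals acts on each principal series by an explicit scalar, and the theorem follows on comparing an elliptic class with an average of split ones. The proof uses no germ expansions, homogeneity theorems, types or character tables. It gives all the coefficients, and shows that the printed statement needs three corrections.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a non-Archimedean local field of any characteristic, with ring of integers $\mcO$, maximal ideal $\pp=\varpi\mcO$, residue field of order $q$, valuation $v$ and absolute value $|a|=q^{-v(a)}$. Put $U_0=\mcO^\times$ and $U_r=1+\pp^r$ for $r>0$. The Haar measures $da$ and $d^\times a$ give volume $1$ to $\mcO$ and to $\mcO^\times$.

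We write elements of $G=\PGL(2,F)$ as matrices. Let $\Gamma_d\subset G$ be the image of $\{g\in\GL(2,\mcO):g_{21}\in\pp^d\}$, let $K=\Gamma_0$, and let $dk$ be the Haar probability measure on $K$. We normalize $dg$ by $\vol(K)=(q-1)/2$, which gives the Steinberg representation formal degree $1$. Let $\mcS$ be the space of locally constant functions on $G$ of compact support, $\hat G$ the set of classes of irreducible smooth representations, and $\chi_\pi(f)=\tr\pi(f\,dg)$.

For a character $\theta:F^\times\to\mathbb C^\times$, the principal series $\pi_\theta$ is the action of $G$ by right translations on the locally constant functions $\phi$ with
\[
\phi\left(\smat{a}{u}{0}{b}g\right)=\theta(a/b)\,|a/b|^{1/2}\phi(g).
\]
Let $X$ be the character group of $\mcO^\times$ and $X/i$ its quotient by inversion. For $x\in X$, the \emph{depth} $d(x)$ is the least $r\ge0$ for which $x^2$ is trivial on $U_r$. The irreducible subquotients of the $\pi_\theta$ with $\theta|_{\mcO^\times}=x$ form a set $\hat G_x$. These sets and the set $\hat G_\cusp$ of cuspidal representations partition $\hat G$, and correspondingly
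\begin{equation}\label{dec}
\mcS=\mcS_\cusp\oplus\bigoplus_{x\in X/i}\mcS_x .
\end{equation}
Consider the distributions
\[
\delta(f)=f(e),\qquad
\omega(f)=\frac{q+1}{q-1}\int_K\int_F f\left(k\smat{1}{u}{0}{1}k^{-1}\right)du\,dk .
\]
The second is an invariant measure on the set $\mcU$ of nontrivial unipotent elements. Their components in \eqref{dec} are written $\delta_x,\omega_x$, and the sums of these over $d(x)\le r$ are written $\delta_{\le r},\omega_{\le r}$.

For a regular elliptic class $\Omega=t^G$ put
\[
I_t(f)=\int_G f(gtg^{-1})\,dg .
\]
Sally and Shalika \cite{SS} found the spectral decomposition of such distributions on $\SL(2,F)$, for odd $q$, by summing explicit characters; see also \cite{HS}. Kazhdan \cite{K} treats $\PGL(2,F)$ for all $F$. He uses Hecke algebras attached to characters of the groups $\Gamma_d$, the trace Paley--Wiener theorem, the Plancherel formula, Shalika germs, and a homogeneity theorem proved by DeBacker in an appendix. Our aim is a proof which needs none of these.

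As in \cite{K}, the \emph{discriminant} $d(\Omega)$ is $\max\{d:\Omega\cap\Gamma_d\neq\emptyset\}$. It is defined when $\Omega$ meets $K$. In that case put $r=\lceil d(\Omega)/2\rceil$. By Lemma \ref{disc} we may fix a lift $\tilde t\in\GL(2,F)$ of $t$ such that
\begin{equation}\label{lift}
v(\det(\tilde t-1))=d(\Omega),\qquad \det\tilde t\in U_r .
\end{equation}
Note that $x(\det\tilde t)=\pm1$ when $d(x)\le r$.

\begin{thm}\label{main}
For every $F$ and every regular elliptic class $\Omega=t^G$ which meets $K$,
\[
I_t=\sum_{\pi\in\hat G_\cusp}\chi_\pi(t)\,\chi_\pi
+\sum_{x\in X/i,\ d(x)\le r}x(\det\tilde t)\,\bigl(c_e(t)\,\delta_x+c_\mcU(t)\,\omega_x\bigr),
\]
where
\[
c_e(t)=-1,\qquad
c_\mcU(t)=\begin{cases}q^r(q-1)/2&\text{if $d(\Omega)$ is even,}\\
q^r(q-1)/(q+1)&\text{if $d(\Omega)$ is odd.}\end{cases}
\]
\end{thm}

If $q$ is odd and $d(\Omega)>0$, then every element of $U_r$ is a square in $U_r$, so the second sum is $c_e(t)\delta_{\le r}+c_\mcU(t)\omega_{\le r}$. The classes which do not meet $K$, for which $d(\Omega)$ is undefined, are treated by the same method in Theorem \ref{odd}.

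Theorem \ref{main} is \cite[Theorem 1.1]{K} in corrected form. The statement printed there (we refer to the arXiv version) has the cuspidal term $\sum d(\pi)\chi_\pi(t)$, where $d(\pi)$ is the formal degree. It also has $d(\Omega)$ in place of $r$, and it has no signs. Read literally it is false. Section \ref{comp} shows that the changes are forced.

The proof rests on one observation. Two regular classes of matrices with the same determinant are both parametrized by the bottom row, and they carry the same measure in these coordinates. A vector of $\pi_\theta$ depends only on the bottom row and the determinant. So its truncated integrals over the two classes cancel up to a boundary term, which is easy to compute (Proposition \ref{key}).

The idea of subtracting orbital integrals is due to Moy and Tadi\'c \cite{MT}. They showed that suitable combinations of orbital integrals on $\SL(2,F)$ lie in the Bernstein center, and explained this by the asymptotics of conjugacy classes. Proposition \ref{key} is also related to the split case of the descent formula of Luo and Ng\^o \cite{LN}, obtained for odd $q$ from the Weil representation. For the relation between orbital integrals and the Bernstein center of $\GL(N)$, see \cite{BK}. We use no results from these papers. The formulas for split classes and for cuspidal functions are classical \cite{HC,JL}, and we recall their proofs.

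\section{The structure of conjugacy classes}

Let $P(a)=a^2-sa+D$ with $s\in F$ and $D\in F^\times$. For $c\ne0$, the only matrix with characteristic polynomial $P$ and bottom row $(c,a)$ is
\[
g_P(a,c)=\mat{s-a}{-P(a)/c}{c}{a}.
\]
Its inverse in $G$ is $g_P(s-a,-c)$.

\begin{dfn}
For $f\in\mcS$ and $z\in F^\times$ put
\begin{align*}
J_P(f)&=\int_F\int_{F^\times}f(g_P(a,c))\,d^\times c\,da,\\
Hf(z)&=\frac{q+1}{q-1}\,|z|^{-1/2}\int_K\int_F f\left(k\smat{z}{u}{0}{1}k^{-1}\right)du\,dk .
\end{align*}
\end{dfn}

The function $Hf$ on $F^\times$ is locally constant of compact support, and $Hf(1)=\omega(f)$.

\begin{lem}\label{orb}
$a)$ If $P$ is irreducible and $t$ is a matrix with characteristic polynomial $P$, then
\[
I_t=C_PJ_P,\qquad C_P=\frac{q(q-1)}{2(q+1)}\int_F\frac{dy}{|P(y)|}.
\]
For $f\in\mcS$, the number $I_t(f)$ is a locally constant function of such $t$.

$b)$ If $P(a)=(a-\alpha)(a-\beta)$ with $\alpha,\beta\in F^\times$, then $J_P(f)=|D|^{1/2}Hf(\alpha/\beta)$.

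$c)$ For every $P$, the measure $J_P$ on $G$ is finite on compact sets. It is invariant under inversion and under conjugation by $K$.
\end{lem}

\begin{proof}
$a)$ On the open cell $g=\smat{1}{0}{0}{w}\smat{1}{u}{0}{1}\smat{1}{0}{y}{1}$ we have
\[
dg=\frac{q(q-1)}{2(q+1)}\,d^\times w\,du\,dy .
\]
The constant is found from $\Gamma_1=\{w\in\mcO^\times,\ u\in\mcO,\ y\in\pp\}$, which has index $q+1$ in $K$. We may take $t=\smat{0}{-1}{D}{s}$. Then $gtg^{-1}$ has bottom row
\[
(c,a)=\bigl(wP(y),\ s-y-uP(y)\bigr).
\]
Changing variables from $(w,u)$ to $(c,a)$ gives the formula.

Since $P$ has no root, $|P(a)|/\max(1,|a|)^2$ has a positive lower bound. So the function $|P|$ does not change when $P$ is perturbed slightly, and $f(g_P(a,c))$ stays supported in a fixed compact subset of $F\times F^\times$. This gives convergence and local constancy.

$b)$ Put $n(y)=\smat{1}{y}{0}{1}$ and $\Phi(g)=\int_F f\bigl(g\smat{\beta}{0}{c}{\alpha}g^{-1}\bigr)dc$. The matrix $n(y)\smat{\beta}{0}{c}{\alpha}n(-y)$ has bottom row $(c,\alpha-cy)$. Hence
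\[
J_P(f)=\frac{q}{q-1}\int_F\Phi(n(y))\,dy=\frac{q+1}{q-1}\int_K\Phi(k)\,dk .
\]
For the second equality, note that $\Phi\bigl(g\smat{a}{0}{*}{b}\bigr)=|a/b|\Phi(g)$. Thus $\Phi$ is a density on $\mathbb P^1(F)$, and we have written the two usual expressions for its integral; the constant comes from $\int_F\max(1,|y|)^{-2}dy=1+q^{-1}$. Now conjugate $\smat{\beta}{0}{c}{\alpha}$ by $\smat{0}{1}{1}{0}\in K$ and divide it by $\beta$.

$c)$ Inversion is the substitution $(a,c)\mapsto(s-a,-c)$. The rest follows from $a)$ and $b)$.
\end{proof}

\begin{lem}\label{disc}
A regular elliptic class $\Omega=t^G$ meets $K$ if and only if $v(\det t)$ is even. In this case a lift satisfying \eqref{lift} exists, and the characteristic polynomial $P$ of any such lift satisfies
\begin{equation}\label{val}
v(P(a))=\min\bigl(2v(a-1),\,d(\Omega)\bigr),\qquad a\in F.
\end{equation}
\end{lem}

\begin{proof}
The parity condition is clearly necessary. Assume it, and take a lift with unit determinant $D$. Its eigenvalues $\tau,\tau'$ are conjugate over $F$. So they are units, $s\in\mcO$, and
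\[
v(P(a))=2v(a-\tau)=2v(a-\tau'),\qquad a\in F.
\]
The class $\Omega$ consists of the elements $g_P(a,c)$. Such an element lies in $\Gamma_d$ exactly when $a\in\mcO$ and $d\le v(c)\le v(P(a))$. Therefore $\Omega$ meets $K$ and $d(\Omega)=\max_a v(P(a))$.

On $\mcO$ we have $v(P(a))\ge0$, with equality on $\pp$, so the maximum is attained at a unit. After dividing the lift by this unit, it is attained at $a=1$. Then $v(a-\tau)\le v(1-\tau)=d(\Omega)/2$ for all $a\in F$, and the ultrametric inequality gives \eqref{val}. Finally, $D-1=\tau(\tau'-1)+(\tau-1)$ has valuation at least $d(\Omega)/2$, so $D\in U_r$.
\end{proof}

\section{Basic facts on representations of $G$}

The proof of Theorem \ref{main} takes only the following from representation theory. Part $a)$ describes the decomposition \eqref{dec} in which the theorem is stated \cite{BD}. Parts $b)$ and $c)$ are the separation lemma and Schur orthogonality \cite[\S2]{BZ}.

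\begin{cl}\label{std}
$a)$ The space $\mcS_x$ consists of the $f\in\mcS$ with $\pi(f)=0$ for all $\pi\in\hat G\setminus\hat G_x$. The space $\mcS_\cusp$ is spanned by the matrix coefficients of the $\pi\in\hat G_\cusp$.

$b)$ If $f\in\mcS$ and $\pi(f)=0$ for all $\pi\in\hat G$, then $f=0$.

$c)$ Let $(\pi,V)\in\hat G_\cusp$, and let $f(g)=\langle\pi(g^{-1})\xi,\eta\rangle$ with $\xi\in V$ and $\eta$ in the smooth dual $V^\vee$. Then $\chi_\pi(f)=\langle\xi,\eta\rangle/d(\pi)$, the other irreducible characters vanish on $f$, and
\[
\int_G\langle\pi(g)A\pi(g^{-1})\xi,\eta\rangle\,dg=\tr(A)\,\chi_\pi(f),\qquad A\in V\otimes V^\vee .
\]
\end{cl}

\begin{lem}\label{cusp}
If $f\in\mcS_\cusp$ and $t$ is regular elliptic, then $I_t(f)=\sum_{\pi\in\hat G_\cusp}\chi_\pi(t)\chi_\pi(f)$.
\end{lem}

\begin{proof}
We may take $f$ as in Claim \ref{std} $c)$. Put $A=\pi(h)$, where $h\in\mcS$ is supported on regular elliptic elements. Since $I_t=I_{t^{-1}}$, and $I_t(|f|)$ is bounded on the support of $h$, Fubini's theorem gives
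\[
\int_G h(t)I_t(f)\,dt=\chi_\pi(h)\chi_\pi(f).
\]
By Lemma \ref{orb} $a)$, the function $t\mapsto I_t(f)$ is locally constant. Taking $\langle\xi,\eta\rangle\neq0$ shows that $\chi_\pi$ is given on the regular elliptic set by a locally constant function. Then $I_t(f)=\chi_\pi(t)\chi_\pi(f)$ for all $\xi,\eta$.
\end{proof}

The unitary characters of $F^\times$ form a union of circles, one for each $x\in X$. Let $\nu$ be the Haar measure on this group which gives each circle the mass $2(q+1)/(q-1)^2$.

\begin{lem}\label{split}
For $f\in\mcS$ we have
\begin{equation}\label{inv}
Hf(z)=\int\chi_{\pi_\theta}(f)\,\theta(z)^{-1}\,d\nu(\theta).
\end{equation}
If $f\in\mcS_x$, then the restriction of $Hf$ to $\mcO^\times$ is a linear combination of $x$ and $x^{-1}$.
\end{lem}

\begin{proof}
Realize $\pi_\theta$ in functions on $K$. By the Iwasawa decomposition, $\pi_\theta(f)$ has the kernel
\[
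(k,k')\mapsto\vol(K)\int_{F^\times}\int_F f\left(k^{-1}\smat{z}{u}{0}{1}k'\right)\theta(z)|z|^{-1/2}\,du\,d^\times z .
\]
Integration over the diagonal gives $\chi_{\pi_\theta}(f)=\frac{(q-1)^2}{2(q+1)}\int Hf(z)\theta(z)\,d^\times z$, and \eqref{inv} is Fourier inversion on $F^\times$. For $f\in\mcS_x$, only the circles of $x$ and $x^{-1}$ contribute.
\end{proof}

\section{The action on induced representations}

In this section $P$ and $Q$ are monic quadratic polynomials with the same constant term $D\neq0$. The ratio $P/Q$ tends to $1$ at $0$ and at $\infty$. So the locally integrable function $v(P(a)/Q(a))$ vanishes outside a compact set $Y\subset F^\times$. Put
\begin{equation}\label{lambda}
\lambda(\theta)=|D|^{1/2}\int_F v\left(\frac{P(a)}{Q(a)}\right)\theta(D/a^2)\,\frac{da}{|a|}.
\end{equation}

\begin{prop}\label{key}
For every $f\in\mcS$ there is a linear combination $f'$ of left translates of $f$ such that
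\[
f'(e)=J_P(f)-J_Q(f),\qquad \pi_\theta(f')=\lambda(\theta)\,\pi_\theta(f)\quad\text{for all }\theta .
\]
\end{prop}

\begin{proof}
Choose $n\ge1$ such that $f$ is left invariant under the principal congruence subgroup $K_n\subset K$. Let $R$ be a large power of $q$. How large will depend on $f,n,P,Q$, but not on $\theta$. Let $Z$ be the restriction of the measure $J_P-J_Q$ to the compact set
\[
\{g\in G:\ \max|g_{ij}|^2\le R^2\,|\det g|/|D|\},
\]
and put $f'(h)=\int f(g^{-1}h)\,dZ(g)$. This is a finite combination of left translates of $f$, and $\pi_\theta(f')=\pi_\theta(Z)\pi_\theta(f)$. By Lemma \ref{orb} $c)$, $f'(e)=J_P(f)-J_Q(f)$ for large $R$.

The image of $\pi_\theta(f)$ is fixed by $K_n$. So it remains to show that $\pi_\theta(Z)\phi=\lambda(\theta)\phi$ for all $K_n$-fixed $\phi$. Vectors of $\pi_\theta$ are determined by their values on $K$, and $K$ normalizes $K_n$ and commutes with $Z$. It is therefore enough to compare the values at $e$, that is, to prove
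\begin{equation}\label{ate}
\int\phi\,dZ=\lambda(\theta)\,\phi(e).
\end{equation}

Two invertible matrices with the same determinant and the same bottom row differ by an upper unipotent factor on the left. Hence for $a\neq0$
\begin{equation}\label{same}
\phi(g_P(a,c))=\phi(g_Q(a,c))=\phi\left(\mat{D/a}{0}{0}{a}\mat{1}{0}{c/a}{1}\right).
\end{equation}
For large $R$, the left side of \eqref{ate} is thus the difference of the integrals of this one function, against $d^\times c\,da$, over the two regions
\[
\{|a|\le R,\ \ |P(a)|/R\le|c|\le R\},\qquad
\{|a|\le R,\ \ |Q(a)|/R\le|c|\le R\}.
\]
If $a\notin Y$, the two ranges of $c$ coincide. If $a\in Y$, they differ by the annulus between the radii $|P(a)|/R$ and $|Q(a)|/R$, whose signed volume is $v(P(a)/Q(a))$. Since $Y$ is compact in $F^\times$, for large $R$ we have $c/a\in\pp^n$ on all these annuli. There the function \eqref{same} equals $\theta(D/a^2)|D/a^2|^{1/2}\phi(e)$. Integration over $a$ gives \eqref{ate}.
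\end{proof}

\begin{cor}\label{cor}
Suppose that $D$ is a unit and that $|P(a)|=|Q(a)|$ for $a\notin\mcO^\times$. Then for $f\in\mcS_x$
\[
J_P(f)-J_Q(f)=f(e)\int_{\mcO^\times}v\left(\frac{P(a)}{Q(a)}\right)x(D/a^2)\,da .
\]
\end{cor}

\begin{proof}
Call the integral $\lambda$. It equals $\lambda(\theta)$ whenever $\theta|_{\mcO^\times}=x$, so $f'-\lambda f$ acts by zero in every $\pi\in\hat G_x$. In the other irreducible representations, $f$ and its translates act by zero. Hence $f'=\lambda f$ by Claim \ref{std} $b)$. Evaluate at $e$.
\end{proof}

\section{Proof of Theorem \ref{main}}

On $\mcS_\cusp$ the theorem is Lemma \ref{cusp}, so let $f\in\mcS_x$. Write $m=d(\Omega)$ and $D=\det\tilde t$, and let $P$ be the characteristic polynomial of $\tilde t$. We compare $P$ with the split polynomials
\[
Q_\alpha(a)=(a-\alpha)(a-D/\alpha),\qquad\alpha\in U_r .
\]
Both roots of $Q_\alpha$ lie in $U_r$. By \eqref{val}, $v(P(a))=2v(a-1)=v(Q_\alpha(a))$ for $a\notin U_r$, while $v(P(a))=m$ for $a\in U_r$. Corollary \ref{cor} and Lemma \ref{orb} $b)$ give
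\[
J_P(f)=Hf(\alpha^2/D)+f(e)\int_{U_r}\bigl(m-v(a-\alpha)-v(a-D/\alpha)\bigr)\,x(D/a^2)\,da .
\]

Take the mean over $\alpha\in U_r$. The functions $x(\alpha^2/D)$ and $x(D/\alpha^2)$ have the same mean
\[
\varepsilon=\begin{cases}x(D)&\text{if }d(x)\le r,\\ 0&\text{if }d(x)>r.\end{cases}
\]
By Lemma \ref{split}, the mean of $Hf(\alpha^2/D)$ is then $\varepsilon Hf(1)=\varepsilon\omega(f)$. For $a\in U_r$, both $v(a-\alpha)$ and $v(a-D/\alpha)$ have the same mean as $v(\alpha-1)$, which does not depend on $a$. Therefore
\[
J_P(f)=\varepsilon\bigl(\omega(f)+\ell f(e)\bigr),\qquad
\ell=\int_{U_r}\bigl(m-2v(\alpha-1)\bigr)\,d\alpha=q^{-r}\Bigl(m-2r-\frac{2}{q-1}\Bigr).
\]
Since $I_t=C_PJ_P$, this is the required formula with $c_\mcU(t)=C_P$ and $c_e(t)=\ell C_P$.

It remains to evaluate the constants. By \eqref{val}, $\int_F|P(y)|^{-1}dy=q^{m-r}+q^{r-1}$. So $C_P=q^r(q-1)/2$ if $m=2r$, and $C_P=q^r(q-1)/(q+1)$ if $m=2r-1$. In both cases $\ell C_P=-1$. \qed

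\section{The spectral measure and the remaining classes}

We regard $\nu$ as a measure on $\hat G$ by means of $\theta\mapsto\pi_\theta$. Then \eqref{inv} gives $\omega=\int\chi_\pi\,d\nu$. By the Plancherel theorem \cite{W}, there is a measure $\mu$ on the tempered representations, finite on each $\hat G_x$, with $\delta=\int\chi_\pi\,d\mu$. So Theorem \ref{main} expresses $I_t$ as an integral of tempered characters. The measure on $\hat G_x$ is $x(\det\tilde t)(c_\mcU(t)\nu-\mu)$ if $d(x)\le r$, and zero otherwise.

In positive depth, our method also gives the Plancherel formula itself.

\begin{lem}\label{planch}
If $d=d(x)>0$, then $\omega_x=\dfrac{2q^{1-d}}{q-1}\,\delta_x$.
\end{lem}

\begin{proof}
Apply Corollary \ref{cor} to $P(a)=(a-1)^2$ and $Q_\alpha(a)=(a-\alpha)(a-\alpha^{-1})$, and take the mean over $\alpha\in\mcO^\times$. Since $x^2\ne1$, the terms involving $Q_\alpha$ have mean zero, as in the preceding section. So for $f\in\mcS_x$
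\[
\omega(f)=2f(e)\int_{\mcO^\times}v(a-1)\,x(a)^{-2}da
=2f(e)\sum_{j\ge1}\int_{U_j}x(a)^{-2}da=2f(e)\sum_{j\ge d}q^{-j}.\qedhere
\]
\end{proof}

For a class which does not meet $K$, the formula for $d(\Omega)=0$ holds with the sign replaced by a function on $\hat G_x$.

\begin{thm}\label{odd}
Suppose that the regular elliptic element $t$ has a lift whose determinant $D$ has valuation $1$. For an irreducible subquotient $\pi$ of $\pi_\theta$ put
\[
\varepsilon_t(\pi)=\frac{\theta(D)+\theta(D)^{-1}}{q^{1/2}+q^{-1/2}} .
\]
Then
\[
I_t=\sum_{\pi\in\hat G_\cusp}\chi_\pi(t)\,\chi_\pi
+\sum_{d(x)=0}\ \int_{\hat G_x}\varepsilon_t(\pi)\,\chi_\pi\,\Bigl(\frac{q-1}{2}\,d\nu-d\mu\Bigr).
\]
\end{thm}

\begin{proof}
By Lemma \ref{cusp} we may take $f\in\mcS_x$. The roots of the characteristic polynomial $P$ have valuation $1/2$. Hence $v(P(a))=\min(2v(a),1)$ and $C_P=q(q-1)/(q+1)$.

For $\alpha\in\mcO^\times$ put $Q_\alpha(a)=(a-\alpha)(a-D/\alpha)$, and let $\lambda_\alpha$ be the function \eqref{lambda} for $P$ and $Q_\alpha$. The substitution $a\mapsto D/a$ gives $\lambda_\alpha(\theta)=\lambda_\alpha(\theta^{-1})$, so $\lambda_\alpha$ is a function on $\hat G_x$. It is bounded on the tempered representations, uniformly in $\alpha$. Proposition \ref{key} and the Plancherel theorem for $f'$ give
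\[
J_P(f)=J_{Q_\alpha}(f)+\int_{\hat G_x}\lambda_\alpha(\pi)\,\chi_\pi(f)\,d\mu .
\]
Here $J_{Q_\alpha}(f)=q^{-1/2}Hf(\alpha^2/D)=q^{-1/2}Hf(D/\alpha^2)$.

Take the mean over $\alpha$. The function $v(P(a)/Q_\alpha(a))$ equals $-v(\alpha-a)$ if $v(a)=0$, equals $-v(\alpha-D/a)$ if $v(a)=1$, and vanishes otherwise. In the first two cases its mean is $-q/(q-1)^2$. By \eqref{lambda} and \eqref{inv}, the means of $\lambda_\alpha$ and of $J_{Q_\alpha}(f)$ vanish if $d(x)>0$. If $d(x)=0$, they are
\[
-\frac{q+1}{q(q-1)}\,\varepsilon_t\qquad\text{and}\qquad
\frac{q+1}{2q}\int_{\hat G_x}\varepsilon_t(\pi)\,\chi_\pi(f)\,d\nu .
\]
Multiplication by $C_P$ completes the proof.
\end{proof}

\section{Comparison with the printed statement}\label{comp}

The cuspidal coefficients are determined by Lemma \ref{cusp}, since the characters $\chi_\pi$ are linearly independent. We show that the other two corrections are needed. Both examples below are congruent to $1$ modulo $\pp$, so they apply to \cite[Theorem 9.5]{K} as well.

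Let $t\in K$ be regular elliptic, and suppose that for some $n\ge0$ and some constants $c',c''$
\begin{equation}\label{printed}
I_t=c'\delta_{\le n}+c''\omega_{\le n}\quad\text{on }\textstyle\bigoplus_x\mcS_x .
\end{equation}
An irreducible representation with a nonzero $\Gamma_1$-fixed vector is a subquotient of an unramified principal series \cite{Bo}. So the characteristic functions $1_K$ and $1_{\Gamma_1}$ lie in $\mcS_x$ for the trivial character $x$. On these functions $\delta$ takes the values $1,1$ and $\omega$ takes the values $\frac{q+1}{q-1},\frac{2}{q-1}$. Theorem \ref{main} therefore forces $c'=-1$ and $c''=c_\mcU(t)$.

\smallskip
\emph{The bound on the depth.} Let $q$ be odd and $\tilde t=\smat{1}{\varpi}{\varpi^2}{1}$. Then $P(a)=(a-1)^2-\varpi^3$, so $d(\Omega)=3$ and $r=2$. If $d(x)=3$, then $I_t$ vanishes on $\mcS_x$. But by Lemma \ref{planch}
\[
-\delta_x+c_\mcU(t)\,\omega_x=-\frac{q-1}{q+1}\,\delta_x ,
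\]
and $\delta_x\neq0$ because $\mcS_x$ is nonzero and stable under translations. So \eqref{printed} fails for $n=d(\Omega)$.

\smallskip
\emph{The signs.} Suppose that $\det\tilde t$ is not a square, as happens for $F=\mathbb Q_2$ and $\tilde t=\smat{1}{-2}{2}{-1}$. Choose a quadratic character $\eta$ of $F^\times$ with $\eta(\det\tilde t)=-1$. The functions $1_K$ and $(\eta\circ\det)1_K$ both lie in components of depth $0$. Neither $\delta$ nor $\omega$ distinguishes them, while $I_t$ takes opposite nonzero values on them. So \eqref{printed} fails for every $n$.

\end{document}
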